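\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title[The supremum of a convolution]{Sharp lower bounds for the supremum of a convolution of measures on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_k$ be nonnegative functions on $\{0,1,\dots,m\}$ and let $C_{k,m}$ be the best constant in the inequality $\|f_1\ast\cdots\ast f_k\|_\infty\geq C\prod_i\|f_i\|_1$. Gaitan and Madrid computed this constant for $m=1$. We determine it exactly for every $k\geq2$ and every $m\geq 25k^2$, and up to a factor $1+1/(km)$ in all remaining cases. We deduce the sharp inequality for measures on $[0,1]$ and new upper bounds for $B_k[g]$ sets. For instance, a $B_3[g]$ set in $\{1,\dots,N\}$ has at most $(13.5\,gN)^{1/3}$ elements.
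\end{abstract}
\maketitle

\section{Introduction}

Let $k\geq2$ and $m\geq1$ be integers. We denote by $C_{k,m}$ the largest constant such that
$$
\|f_1\ast\cdots\ast f_k\|_\infty\geq C_{k,m}\prod_{i=1}^k\|f_i\|_1
$$
for all nonnegative functions $f_1,\dots,f_k$ on $\mathbb Z$ supported in $\{0,\dots,m\}$. In other words, $C_{k,m}$ is the least possible mass of the largest atom of a sum of $k$ independent random variables with values in $\{0,\dots,m\}$. Inequalities of this kind control the size of generalized Sidon sets (\cite{CRT,JTT}). The constants $C_{k,m}$ were considered by Gaitan and Madrid, who found their value for $m=1$ \cite[Theorem 2.1]{GM}. Their proof rests on the fact that the generating polynomial of a sum of Bernoulli variables has only real zeros. This is no longer true when $m\geq2$.

\medskip

\noindent{\bf Question:} {\it What is the value of $C_{k,m}$ for $m\geq 2$?}

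\medskip

To state our answer we need some notation. Write $b_n(j;p)=\binom njp^j(1-p)^{n-j}$ and put
$$
c_{k,j}=b_k\Big(j;\frac jk\Big),\qquad c_k=c_{k,\lfloor k/2\rfloor}.
$$
Thus $c_1=1$, $c_2=1/2$, $c_3=4/9$, $c_4=3/8$, and the result of Gaitan and Madrid reads $C_{k,1}=c_{k+1}$. Two examples indicate what can be expected for larger $m$.

\medskip

(1) Let $j=\lfloor k/2\rfloor$. Let $X_1,\dots,X_{k-1}$ take the value $m$ with probability $j/k$ and the value $0$ otherwise, and let $X_k$ be uniform on $\{0,\dots,m-1\}$. The atoms of the sum have masses $b_{k-1}(l;j/k)/m$. These are largest for $l=j-1$ and $l=j$, where they equal $c_k/m$. Hence $C_{k,m}\leq c_k/m$.

\medskip

(2) The coefficients of $(3+2z^2)^2(3+9z+8z^2)$ are $27$, $81$, $108$, $108$, $108$, $36$, $32$, with sum $500$. Hence $C_{3,2}\leq 27/125<c_3/2$, and the construction in (1) is not always optimal.

\medskip

Our main result shows that it is optimal once $m$ is not too small, and nearly optimal in all cases.

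\begin{theorem}\label{main}
For all $k\geq2$ and $m\geq1$,
\begin{equation}\label{general}
\frac{c_k}{m+1/k}\leq C_{k,m}\leq\frac{c_k}{m}.
\end{equation}
Moreover, if $m\geq25k^2$, then
$$
C_{k,m}=\frac{c_k}{m}.
$$
\end{theorem}

We do not determine the exact value for $2\leq m<25k^2$. The continuous problem, on the other hand, is settled for every $k$.

\begin{Cor}\label{cont}
Let $\mu_1,\dots,\mu_k$ be Borel probability measures on $[0,1]$ whose convolution has a density $f$. Then $\|f\|_\infty\geq c_k$, and the constant $c_k$ is attained.
\end{Cor}

The proof of Theorem \ref{main} has two parts. A window of $m$ consecutive values of the sum separates the product space, since one cannot jump over it by changing one variable. In the first part we show that a separating set of measure less than $c_k$ has a well-defined side, towards which the product measure can be deformed while the set stays small (Sections 2 and 3). As the window moves along the integers, its side must change somewhere. In the second part we examine the place where this happens (Section 4). If all atoms are smaller than $c_k/m$ and $m\geq25k^2$, then every variable turns out to lie in $\{0,m\}$ with probability $1-O(1/k)$. This produces a large atom after all.

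\medskip

Recall that ${\mathcal A}\subset\mathbb Z$ is a {\it $B_k[g]$ set} if each integer is the sum of at most $g$ multisets of $k$ elements of $\mathcal A$. Our second result concerns the size of these sets.

\begin{theorem}\label{sidon}
If ${\mathcal A}\subset\{1,\dots,N\}$ is a $B_k[g]$ set, then
$$
|{\mathcal A}|^k\leq\frac{k!}{c_k}\,gN .
$$
\end{theorem}

The constant $k!/c_k$ equals $13.5$ for $k=3$ and $64$ for $k=4$. For general $g$, the earlier constants were about $14.3$ and $71.5$, due to Timmons \cite{T}, who improved on \cite{CRT}. For large $k$, Johnston, Tait and Timmons \cite{JTT} obtained $k!\sqrt{\pi k/2}\,(1+O(k^{-1/3}))$, whereas $k!/c_k=k!\sqrt{\pi k/2}\,(1+O(k^{-1}))$.

\medskip

The earlier work closest to the first part of the proof concerns Hamming graphs. Harper \cite{H1} solved the vertex-isoperimetric problem for their continuous limit, where the extremal sets are binomial tails, and he applied this to their bandwidth in \cite{H2}. For even $k$, Corollary \ref{cont} can also be deduced from his lower bound, by ordering the points of the product space according to the value of the sum. For $k=3$ isoperimetry gives the constant $0.4439$, and the value $4/9$ appears as a conjectural bandwidth bound in \cite{BBHS}. Limiting statements of this kind do not determine $C_{k,m}$ for any finite $m$. In Section 3 we adapt the shifting of Erd\H os, Ko and Rado \cite{EKR}, the pushing-pulling method of Ahlswede and Khachatrian \cite{AK}, and Hoeffding's argument for equalizing success probabilities \cite{Ho1}. The idea of assigning a side to every small separator is familiar from the havens of Seymour and Thomas \cite{ST}.

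\medskip

Section 2 defines sides and reduces their existence to an extremal problem, which is solved in Section 3. Theorem \ref{main} is proved in Section 4, and Corollary \ref{cont} and Theorem \ref{sidon} in Section 5. Section 6 lists some questions that remain.

\section{Separated pairs and their sides}

We begin with the properties of the constants that will be needed.

\begin{Lem}\label{const}
Let $k\geq2$. Then $c_{k,j}\geq c_k$ for $0\leq j\leq k$. Moreover,
$$
c_{k-1}\geq e^{1/(2k^2)}c_k,\qquad\text{and}\qquad c_{k,j}\geq e^{1/(2k^2)}c_k\quad\text{for } j<\lfloor k/2\rfloor .
$$
\end{Lem}

\begin{proof}
Let $\psi(x)=(1+1/x)^x$, with $\psi(0)=1$. Since
$$
(\log\psi)'(x)=\log\Big(1+\frac1x\Big)-\frac1{x+1}\geq\frac1{2(x+1)^2},
$$
the function $\psi$ is increasing and $\psi(n+1)/\psi(n)\geq e^{1/(2k^2)}$ for $0\leq n\leq k-2$. The lemma follows from the identities
$$
c_{k,j}=c_{k,k-j},\qquad \frac{c_{k,j}}{c_{k,j+1}}=\frac{\psi(k-j-1)}{\psi(j)},\qquad \frac{c_{k-1}}{c_k}=\frac{\psi(k-1)}{\psi(\lceil k/2\rceil-1)} .
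$$
\end{proof}

Let $\Omega=\Omega_1\times\cdots\times\Omega_n$ be a product of finite sets. We call $n$ its dimension. A pair $E=(A,B)$ of subsets of $\Omega$ is {\it separated} if every point of $A$ differs from every point of $B$ in at least two coordinates. Its {\it gap} with respect to a product probability measure $\mu=\mu_1\otimes\cdots\otimes\mu_n$ is
$$
g_E(\mu)=1-\mu(A)-\mu(B).
$$
This is an affine function of each $\mu_i$. Giving the $i$th coordinate the value $x$ produces a {\it section} $E^x=(A^x,B^x)$ in dimension $n-1$. Its gap is taken with respect to the other factors of $\mu$. We will often use the following observation:
\begin{equation}\label{crit}
\begin{gathered}
\text{$E$ is separated if and only if all $E^x$ are separated}\\
\text{and $A^x\cap B^y=\emptyset$ for all $x,y\in\Omega_i$.}
\end{gathered}
\end{equation}
For two pairs, we write $E\subset E'$ if $A\subset A'$ and $B\subset B'$, and we write $E\succeq E'$ if $A\supset A'$ and $B\subset B'$. If $E$ and $E'$ are separated, then so are
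$$
E\vee E'=(A\cup A',B\cap B')\quad\text{and}\quad E\wedge E'=(A\cap A',B\cup B'),
$$
and we have
\begin{equation}\label{modular}
g_{E\vee E'}+g_{E\wedge E'}=g_E+g_{E'} .
\end{equation}

Suppose that $g_E(\mu)<c_n$. We say that $\mu$ is {\it joined to $A$} if there is a continuous path of product probability measures, from $\mu$ to a point mass at a point of $A$, along which $g_E<c_n$. The same definition applies to $B$. We can move the factors of $\mu$ linearly to point masses, one after the other, without ever increasing the gap. We call this a {\it descent}. It ends at a point mass with gap less than $1$, so $\mu$ is joined to $A$ or to $B$.

\begin{theorem}\label{sides}
Let $E=(A,B)$ be a separated pair in dimension $n$ and let $g_E(\mu)<c_n$. Then $\mu$ is joined to exactly one of $A$ and $B$.
\end{theorem}

When this holds, the {\it side} of $E$ with respect to $\mu$ records whether $\mu$ is joined to the first or to the second member of the pair. The theorem will be proved by induction on $n$, using the following properties of sides.

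\begin{Lem}\label{props}
Assume that Theorem \ref{sides} holds in dimensions at most $n$. Let $E$ be a separated pair in dimension $n$ with $g_E(\mu)<c_n$.
\begin{enumerate}
\item[(i)] The side is constant along any path of product measures on which $g_E<c_n$. In particular, it is a locally constant function of $\mu$.
\item[(ii)] The side does not change if points of mass zero are deleted from the sets $\Omega_i$.
\item[(iii)] If $E'$ is separated and $E\subset E'$, then $E$ and $E'$ have the same side.
\item[(iv)] If $n\geq2$ and a section $E^x$ has gap less than $c_n$, then $E^x$ and $E$ have the same side.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) follows by concatenating paths. In (ii) and (iii), a descent for the smaller space or the smaller pair is an admissible path for the larger one. For (iv), move $\mu_i$ linearly to $\delta_x$. The gap stays below $c_n$. A descent in the section now determines both sides at once, since $c_n\leq c_{n-1}$.
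\end{proof}

Assume that Theorem \ref{sides} holds in dimensions at most $d$. A {\it crossing} in dimension $d$ consists of a product probability measure $\mu$ and two separated pairs $E_0=(A_0,B_0)$ and $E_1=(A_1,B_1)$ such that
$$
E_0\succeq E_1,\qquad A_0\cap B_1=\emptyset,
$$
the gaps $g_0,g_1$ of $E_0,E_1$ are less than $c_d$, and the two pairs have opposite sides.

\begin{Prop}\label{cross}
Let $d\geq1$ and assume that Theorem \ref{sides} holds in dimensions at most $d$. For every crossing in dimension $d$, there exist $j\in\{1,\dots,d\}$ and $p\in\big(\frac{j-1}{d},\frac jd\big)$ such that
$$
g_0\geq b_d(j;p)\qquad\text{and}\qquad g_1\geq b_d(j-1;p).
$$
In particular, $\max(g_0,g_1)\geq c_{d+1}$.
\end{Prop}

The last assertion follows from the first. Indeed, on the given interval $b_d(j;\cdot)$ increases and $b_d(j-1;\cdot)$ decreases, and at $p=j/(d+1)$ both are equal to $c_{d+1,j}\geq c_{d+1}$. We prove the proposition in the next section.

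\begin{proof}[Proof of Theorem \ref{sides}]
If $n=1$, one of $A$ and $B$ is empty. Let $n\geq2$ and assume the theorem in lower dimensions. Suppose that a path $(\mu^t)_{0\leq t\leq1}$ with $g_E<c_n$ leads from a point mass in $A$ to a point mass in $B$. Consider the sections of $E$ in the last coordinate. Let $T_A$ be the set of $t$ for which some section has gap less than $c_n$ and has its first member as side. Define $T_B$ in the same way with the second member.

These sets are open by Lemma \ref{props}(i). They cover $[0,1]$, because $g_E$ is an average of the gaps of the sections. Also $0\in T_A$ and $1\in T_B$. Hence they have a common point, at which two sections $E^x$ and $E^y$ have opposite sides and gaps less than $c_n$.

By (\ref{modular}), one of $E^x\vee E^y$ and $E^x\wedge E^y$ has gap less than $c_n$. This pair is comparable under $\succeq$ with both $E^x$ and $E^y$, and its side is opposite to that of one of them. Moreover, $A^x\cup A^y$ and $B^x\cup B^y$ are disjoint by (\ref{crit}). We have found a crossing in dimension $n-1$ with both gaps less than $c_n$. This contradicts Proposition \ref{cross}.
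\end{proof}

\section{Extremal crossings}

We prove Proposition \ref{cross} by induction on $d$. Throughout this section, Theorem \ref{sides} is assumed in dimensions at most $d$. If $d\geq2$, the proposition is assumed in dimension $d-1$.

\begin{Lem}\label{nodirac}
No factor of the measure of a crossing in dimension $d$ is a point mass.
\end{Lem}

\begin{proof}
Suppose that $\mu_i=\delta_x$. If $d=1$, the point $x$ lies in the first member of one pair and in the second member of the other. It then lies in $A_0\cap B_1$, which is empty. If $d\geq2$, the sections at $x$ form a crossing in dimension $d-1$, by Lemma \ref{props}(iv). Its gaps are less than $c_d$, contrary to the induction hypothesis.
\end{proof}

By (\ref{crit}), we may regard $E_0$ and $E_1$ as the two sections, in the last coordinate, of one separated pair $E=(A,B)$ in $\Omega\times\{0,1\}$. We write $G=(g_0,g_1)\in\mathbb R^2$. Fix the crossing for which the proposition is to be proved, and let $\gamma_0,\gamma_1$ be its gaps. The {\it cost} of an arbitrary crossing in dimension $d$ is defined to be
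$$
\max(g_0-\gamma_0,\ g_1-\gamma_1).
$$
It suffices to prove the proposition for some crossing of cost at most $0$.

All modifications below are of two kinds. We add or delete points of mass zero in a factor $\Omega_i$, keeping $E$ separated and $E_0\succeq E_1$. Or we move the measure continuously, keeping both gaps below $c_d$. By Lemma \ref{props}, these modifications take crossings to crossings.

A pair $(A,B)$ in $\{0,1\}^{d+1}$ is {\it monotone} if $A$ is a down-set and $B$ is an up-set. We call a crossing {\it extremal} if its cost is minimal, $\Omega=\{0,1\}^d$, and $E$ is monotone.

\begin{Lem}\label{exist}
Extremal crossings exist.
\end{Lem}

\begin{proof}
Take any crossing and let only $\mu_i$ vary. Then $G$ ranges over the convex hull of finitely many points of the plane, one for each element of $\Omega_i$. Move $G$ in the direction $(-1,-1)$ as far as this polygon allows. The point reached is a convex combination of at most two of those points, and $\mu_i$ can be moved linearly to the corresponding measure. Doing this for each $i$, we obtain a crossing on $\{0,1\}^d$ whose cost is no larger. The crossings on $\{0,1\}^d$ of cost at most $0$ form a compact set, since there are finitely many pairs and sides are locally constant. So the minimal cost is attained on $\{0,1\}^d$.

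Take a minimizer. It is monotone in the last coordinate by definition. Let $i\leq d$ and write $\Omega_i=\{x,y\}$ with $\mu_i(x)\geq\mu_i(y)$. Add to $\Omega_i$ two points with sections $E^x\vee E^y$ and $E^x\wedge E^y$. The enlarged pair is separated by (\ref{crit}). Transfer mass at equal rates from $x$ and $y$ to the two new points, until $y$ has mass zero. By (\ref{modular}), $G$ does not change. The three remaining sections satisfy
$$
E^x\vee E^y\succeq E^x\succeq E^x\wedge E^y .
$$
Reduce $\Omega_i$ to two of these points as in the first paragraph, and label them so that $E^0\succeq E^1$. Unions and intersections preserve monotonicity in the other coordinates, so we can treat $i=1,\dots,d$ in turn.
\end{proof}

For an extremal crossing, put $p_i=\mu_i(1)$ and $q_i=1-p_i$. By Lemma \ref{nodirac}, $0<p_i<1$.

We need a way of changing the sets by a small amount. Let $E$ be a monotone separated pair in $\{0,1\}^{d+1}$ and let $i\leq d$. A {\it variation of $E$ at $i$} is a monotone separated pair $\tilde E$ which agrees with $E$ on one of the faces $\{x_i=0\}$ and $\{x_i=1\}$. Suppose that they agree on $\{x_i=1\}$, the other case being symmetric. Add to $\Omega_i$ a third point with section $\tilde E^0$. The sets $B^0$ and $\tilde B^0$ are contained in $B^1=\tilde B^1$, which is disjoint from $A^0$ and from $\tilde A^0$. So the enlarged pair is separated, by (\ref{crit}). If a fraction $\eta\in[0,1]$ of the mass of $0$ is moved to the new point, the vector of gaps becomes
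\begin{equation}\label{mix}
G+\eta(\tilde G-G),
\end{equation}
where $\tilde G$ is the vector of gaps of $\tilde E$.

\begin{Lem}\label{mult}
For every extremal crossing there is $\theta\in(0,1)$ such that $L=(1-\theta)g_0+\theta g_1$ has the following properties.
\begin{enumerate}
\item[(i)] For $i\leq d$, we have $\partial L/\partial p_i=0$ and $(\partial g_0/\partial p_i)(\partial g_1/\partial p_i)<0$.
\item[(ii)] No variation of $E$ has a smaller value of $L$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $D_i=\partial G/\partial p_i$. If both entries of $D_i$ were nonnegative, or both nonpositive, we could move $p_i$ to $0$ or to $1$ without increasing either gap. This is excluded by Lemma \ref{nodirac}. If two of the $D_i$ were linearly independent, a small change of the measure would decrease both gaps. Hence all $D_i$ are orthogonal to one vector $(1-\theta,\theta)$ with $0<\theta<1$. This proves (i).

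If a variation at $i$ had a smaller value of $L$, then $(-1,-1)$ would be the sum of a multiple of $D_i$ and a positive multiple of $\tilde G-G$. Using (\ref{mix}) with a small $\eta$, together with a small transfer of mass between $0$ and $1$, we could decrease both gaps. This proves (ii).
\end{proof}

We put $p_{d+1}=\theta$ and $q_{d+1}=1-\theta$. Then $L$ is the gap of $E$ with respect to the product measure on $\{0,1\}^{d+1}$ with parameters $p_1,\dots,p_{d+1}$. Measures of sets below refer to this measure or to its marginals.

For $i<l\leq d+1$, let $E^{st}=(A^{st},B^{st})$ be the section with $x_i=s$ and $x_l=t$. We say that $E$ is {\it shifted} if $A^{10}\subset A^{01}$ and $B^{01}\subset B^{10}$ for all $i<l$.

\begin{Lem}\label{shift}
There is an extremal crossing which is shifted.
\end{Lem}

\begin{proof}
Choose an extremal crossing which maximizes
\begin{equation}\label{pot}
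\sum_{x\in A}\sum_r rx_r-\sum_{x\in B}\sum_r rx_r .
\end{equation}
Fix $i<l$ and consider two operations. The first replaces $E^{01}$ by $E^{01}\vee E^{10}$. The second replaces $E^{10}$ by $E^{01}\wedge E^{10}$. In both, the right-hand sides refer to the original pair. Since $01$ and $10$ have the same neighbours in $\{0,1\}^2$, performing either operation, or both, gives a monotone separated pair. Each operation is a variation at $i$.

Let $\lambda$ be the measure of $B^{01}\setminus B^{10}$ minus the measure of $A^{10}\setminus A^{01}$. The two operations change $L$ by $q_ip_l\lambda$ and $-p_iq_l\lambda$ respectively. By Lemma \ref{mult}(ii), $\lambda=0$.

We claim that neither operation changes $G$. If $l=d+1$, each operation affects only one of the two gaps, and the claim follows from $\lambda=0$. Let $l\leq d$. The operations then change $G$ by $q_ip_l\xi$ and $-p_iq_l\xi$, where $\xi\in\mathbb R^2$ does not depend on $p_i$ or $p_l$ and is orthogonal to $(1-\theta,\theta)$. By Lemma \ref{mult}(i), replacing $(p_i,p_l)$ by $(p_i+u,p_l+v)$ changes $L$ by $Huv$, for some constant $H$.

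Suppose that $H=0$. Then $G$ stays on a line as $(u,v)$ varies, and its position on that line is affine in each of $u$ and $v$. The level set of this position through $(0,0)$ contains a line or a branch of a hyperbola through $(0,0)$. Following it, we reach a measure with a point mass as a factor, and $G$ is constant on the way. This contradicts Lemma \ref{nodirac}. So $H\neq0$.

Suppose now that $\xi\neq0$. Take $|u|=|v|=\epsilon$ small, with $Huv<0$. Then $G$ changes by
$$
-|H|\epsilon^2(1,1)+\beta\xi,\qquad \beta=O(\epsilon).
$$
We cancel the term $\beta\xi$ by applying (\ref{mix}), with $\eta=O(\epsilon)$, to the operation which has the appropriate sign. Both gaps have now decreased, which is impossible. This proves the claim.

We can therefore perform the two operations one after the other, each time letting $\eta$ run from $0$ to $1$ in (\ref{mix}), with $G$ constant throughout. The result is an extremal crossing. It has a larger value of (\ref{pot}) unless $A^{10}\subset A^{01}$ and $B^{01}\subset B^{10}$.
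\end{proof}

We recall a consequence of Newton's inequalities. If $\pi$ is the distribution of a sum of $r$ independent nondegenerate Bernoulli variables, then
\begin{equation}\label{newton}
\pi(s)^2>\pi(s-1)\pi(s+1)\qquad(0\leq s\leq r).
\end{equation}

\begin{Lem}\label{sym}
In a shifted extremal crossing, $A$ and $B$ are invariant under all permutations of the first $d$ coordinates.
\end{Lem}

\begin{proof}
Suppose that $A$ and $B$ are invariant under permutations of the first $r$ coordinates, where $1\leq r<d$. We prove the same for $r+1$. Denote by $(s,e,z)$ the class of points which have $s$ ones among the first $r$ coordinates, have $x_{r+1}=e$, and have remaining coordinates $z$. Each class is either contained in $A$ or disjoint from it, and likewise for $B$. For $0\leq s\leq r-1$, put
\begin{align*}
Z_s&=\{z:\ (s,1,z)\subset A,\ \ (s+1,0,z)\not\subset A\},\\
W_s&=\{z:\ (s+1,0,z)\subset B,\ \ (s,1,z)\not\subset B\},
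\end{align*}
and let these sets be empty for other $s$. As $E$ is shifted, it suffices to show that they are all empty. Fix $s$ with $-1\leq s\leq r-1$ and consider the following operations.
\begin{enumerate}
\item[(a)] Add to $A$ the classes $(s+1,0,z)$ with $z\in Z_s$, and remove from $B$ the classes $(s+2,0,w)$ with $w\in W_{s+1}$.
\item[(b)] Add to $B$ the classes $(s+1,1,w)$ with $w\in W_{s+1}$, and remove from $A$ the classes $(s,1,z)$ with $z\in Z_s$.
\end{enumerate}
We claim that both give variations at $r+1$. Interchanging $0$ with $1$ and $A$ with $B$ preserves the hypotheses and turns (b) into (a), with $r-2-s$ in place of $s$. So we only check (a).

The new first set is a down-set. Indeed, let $z\in Z_s$ and $z'\leq z$. Then $(s,1,z')\subset A$. Hence $(s+1,0,z')$ is in $A$ or has been added, and $(s',0,z')\subset A$ for $s'\leq s$. The new second set is an up-set. Indeed, let a class $(h,0,w')\subset B$ lie below a removed class $(s+2,0,w)$. Since $(s+1,1,w)\not\subset B$, we must have $h=s+2$ and $(s+1,1,w')\not\subset B$. So this class has been removed too.

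To check separation, let $\Delta(x,y)$ be the number of coordinates in which $x$ is $0$ and $y$ is $1$. A monotone pair is separated if and only if $\Delta(x,y)\geq2$ for all $x$ in its first set and $y$ in its second set. Suppose that $x$ is in an added class $(s+1,0,z)$, that $y$ is in a class $(h,e,w)\subset B$, and that $\Delta(x,y)\leq1$. Then
$$
(h-s-1)_++e+\Delta(z,w)\leq1\qquad\text{and}\qquad (h-s)_++\Delta(z,w)\geq2,
$$
where the second inequality holds because $(s,1,z)\subset A$. It follows that $e=0$, $h\geq s+1$ and $h-s+\Delta(z,w)=2$.

If $\Delta(z,w)=1$, move the corresponding $1$ of $y$ to position $r+1$. The new point $y'$ is in $B$, since $E$ is shifted. But $\Delta(x',y')=1$ for some $x'\in(s,1,z)$, which is impossible. Hence $\Delta(z,w)=0$ and $h=s+2$. The class $(s+1,1,w)$ is not in $B$, since it too has a point $y'$ with $\Delta(x',y')=1$ for some $x'\in(s,1,z)$. Thus $w\in W_{s+1}$ and $y$ has been removed. This proves the claim.

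Let $\zeta$ and $\omega$ be the measures of $Z_s$ and $W_{s+1}$, and let $\pi$ be the distribution of $x_1+\dots+x_r$. Lemma \ref{mult}(ii), applied to (a) and (b), gives
$$
\pi(s+1)\zeta\leq\pi(s+2)\omega\qquad\text{and}\qquad\pi(s+1)\omega\leq\pi(s)\zeta .
$$
If one of $\zeta$ and $\omega$ is positive, then both are, and the product of the two inequalities contradicts (\ref{newton}). Every point has positive mass, so $Z_s$ and $W_{s+1}$ are empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cross}]
Take a shifted extremal crossing, and write $|y|$ for the number of ones of $y\in\{0,1\}^d$. Since the sides are opposite and $E_0\succeq E_1$, the sets $A_0$ and $B_1$ are nonempty. They are also disjoint. By Lemma \ref{sym} and separation, there is $j\in\{1,\dots,d\}$ with
$$
A_0=\{|y|<j\},\qquad B_0\subset\{|y|>j\},\qquad B_1\subset\{|y|>j-1\}.
$$
If $A_1=A_0$, then $E_0\subset E_1$, and the sides agree by Lemma \ref{props}(iii). Hence $A_1\subset\{|y|<j-1\}$. By Lemma \ref{props}(iii) again, we may enlarge $B_0$, $B_1$ and $A_1$ until these three inclusions are equalities. We obtain an extremal crossing with
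$$
g_0=\mu(|y|=j),\qquad g_1=\mu(|y|=j-1).
$$

Apply Lemma \ref{mult} to this crossing. Now $L$ is the probability that $x_1+\dots+x_{d+1}=j$. Let $i,l\leq d$ be distinct, and let $\pi$ be the distribution of the sum of the other $d-1$ coordinates. The equation $\partial L/\partial p_i=0$ reads
$$
q_l\big(\pi(j-1)-\pi(j)\big)+p_l\big(\pi(j-2)-\pi(j-1)\big)=0,
$$
and the same equation holds with $i$ in place of $l$. If $p_i\neq p_l$, then $\pi(j-2)=\pi(j-1)=\pi(j)$, contrary to (\ref{newton}). So $p_1,\dots,p_d$ have a common value $p$, and
$$
g_0=b_d(j;p),\qquad g_1=b_d(j-1;p).
$$
By Lemma \ref{mult}(i), the derivatives in $p$ of these two functions have strictly opposite signs. This means that $(j-1)/d<p<j/d$. The cost is at most $0$, so $\gamma_0\geq g_0$ and $\gamma_1\geq g_1$, as required.
\end{proof}

\section{The largest atom of the sum}

In this section $k\geq2$ is fixed, and we write
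$$
c=c_k,\qquad \tau=\frac1{5k^2},\qquad\kappa=\frac{8k-9}{8k+9}.
$$
Both $\kappa$ and $\kappa^k=\exp\big(-2k\operatorname{artanh}\frac9{8k}\big)$ increase with $k$. Together with Lemma \ref{const}, this gives
\begin{equation}\label{num}
\kappa\geq\frac7{25},\qquad\kappa^k\geq\frac{49}{625},\qquad c(1+\tau)<c_{k-1}.
\end{equation}
The exact part of Theorem \ref{main} needs more than the bound $\max(g_0,g_1)\geq c$. We show that if one gap of a crossing is slightly below $c$, the other exceeds $c$ by a comparable amount.

\begin{Lem}\label{slope}
Let $0<t\leq\tau$. If one gap of a crossing in dimension $k-1$ is at most $c(1-t)$, then the other is at least $c(1+\kappa t)$.
\end{Lem}

\begin{proof}
Suppose not, and write $b=b_{k-1}$. By Proposition \ref{cross}, after replacing $(j,p)$ by $(k-j,1-p)$ if necessary, there are $j\in\{1,\dots,k-1\}$ and $p\in\big(\frac{j-1}{k-1},\frac j{k-1}\big)$ with
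$$
b(j-1;p)\leq c(1-t),\qquad b(j;p)<c(1+\kappa t).
$$
Put $\theta=j/k$. Since $b(j-1;\theta)=b(j;\theta)=c_{k,j}\geq c$, we have $p>\theta$. By decreasing $p$, we may assume that $b(j-1;p)=c(1-t)$. Write $b(j-1;p)=ce^{-u}$, $b(j;p)=ce^{v}$ and $\sigma=u+v$. Then
$$
t\leq u<\frac1{4k^2},\qquad 0<v<\kappa u,\qquad\sigma<\frac1{2k^2}.
$$
From $e^\sigma=\frac{(1-\theta)p}{\theta(1-p)}$ we get $p=\theta e^\sigma/(1-\theta+\theta e^\sigma)$. Substituting this in $b(j-1;p)$ gives
$$
u+\log\frac{c_{k,j}}c=(k-1)\log(1-\theta+\theta e^\sigma)-(j-1)\sigma .
$$
The second derivative in $\sigma$ of $\log(1-\theta+\theta e^\sigma)$ is at most $1/4$, so this function is at most $\theta\sigma+\sigma^2/8$. Therefore
\begin{equation}\label{sl}
u+\log\frac{c_{k,j}}c\leq\Big(1-\theta+\frac1{16k}\Big)\sigma .
\end{equation}
The right-hand side is less than $1/(2k^2)$, so $j\geq\lfloor k/2\rfloor$ by Lemma \ref{const}. Thus $1-\theta\leq\frac12+\frac1{2k}$, and (\ref{sl}) yields $u\leq\big(\frac12+\frac9{16k}\big)(u+v)$. This says that $v\geq\kappa u$, a contradiction.
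\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is example (1) of the introduction. For the lower bounds, let $X_1,\dots,X_k$ be independent with values in $\{0,\dots,m\}$, regarded as the coordinates of $\{0,\dots,m\}^k$. Let $S$ be their sum and let $M=\max_s\PP(S=s)$. We may assume that
\begin{equation}\label{ass}
M<c/m .
\end{equation}
For each integer $a$, the pair $(\{S<a\},\{S\geq a+m\})$ is separated and has gap at most $mM<c$. It therefore has a side, by Theorem \ref{sides}. Its first member is empty for small $a$, and its second member is empty for large $a$. So we can fix $a$ such that the pairs for $a$ and $a+1$ have opposite sides.

Fix $i$, and put
$$
f(x)=\PP(X_i=x),\qquad Z=S-X_i,\qquad\gamma(s)=\PP(s\leq Z<s+m).
$$
Then $\gamma(s)$ is the gap of the separated pair $F_s=(\{Z<s\},\{Z\geq s+m\})$ in dimension $k-1$. The sections at $X_i=x$ of the pairs for $a$ and $a+1$ are $F_{a-x}$ and $F_{a+1-x}$. Hence
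\begin{equation}\label{avg}
\sum_{x=0}^mf(x)\gamma(a-x)<c,\qquad\sum_{x=0}^mf(x)\gamma(a+1-x)<c .
\end{equation}
If $a-m<s\leq a$, then $F_s$ is a section of both pairs. By Lemma \ref{props}(iv),
\begin{equation}\label{mid}
\gamma(s)\geq c\qquad(a-m<s\leq a).
\end{equation}

\medskip

We first prove (\ref{general}). By (\ref{mid}),
\begin{align*}
c&\leq\sum_{x=0}^mf(x)\Big[\Big(1-\frac xm\Big)\gamma(a-x)+\frac xm\,\gamma(a+1-x)\Big]\\
&=\PP(a<S<a+m)+\EE\Big[\Big(1-\frac{X_i}m\Big){\bf 1}_{S=a}\Big]+\EE\Big[\frac{X_i}m\,{\bf 1}_{S=a+m}\Big].
\end{align*}
Since $a$ does not depend on $i$, we can average over $i$ and obtain
$$
c\leq(m-1)M+\Big(1-\frac a{km}\Big)\PP(S=a)+\frac{a+m}{km}\,\PP(S=a+m).
$$
The two coefficients have sum $1+1/k$, and each lies in $[0,1]$ whenever the probability next to it is positive. Hence $c\leq(m+1/k)M$. This proves (\ref{general}) for all $m$.

\medskip

Now let $m\geq25k^2$, so that $1/m\leq\tau/5$. We show that (\ref{ass}) is impossible. We claim that, for each $i$,
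\begin{equation}\label{ends}
f(0)+f(m)>\kappa .
\end{equation}
By (\ref{avg}) and (\ref{mid}), there are $t,t'>0$ with
$$
\gamma(a-m)=c(1-t),\qquad\gamma(a+1)=c(1-t').
$$
By Lemma \ref{props}(iv), $F_{a-m}$ and $F_{a+1}$ have opposite sides. Replacing every $X_l$ by $m-X_l$ interchanges their roles, so in proving (\ref{ends}) we may assume that $t\leq t'$. Put $\rho=\PP(Z=a)/c$. Both $\gamma(a-m+1)-\gamma(a-m)$ and $\gamma(a)-\gamma(a+1)$ are at most $\PP(Z=a)$. Also $f(m)\PP(Z=a)\leq M$. Therefore
\begin{equation}\label{rho}
t\leq t'\leq\rho\qquad\text{and}\qquad f(m)\rho<\tau/5 .
\end{equation}

Observe that if $0<s-s'\leq m$, then $F_s\succeq F_{s'}$ and the sets $\{Z<s\}$ and $\{Z\geq s'+m\}$ are disjoint. So $F_s$ and $F_{s'}$ form a crossing as soon as their gaps are less than $c_{k-1}$ and their sides are opposite.

Let $a-m<s\leq a$. Either $\gamma(s)\geq c_{k-1}$, or $F_s$ has a side and forms a crossing with one of $F_{a-m}$ and $F_{a+1}$. In both cases, (\ref{num}) and Lemma \ref{slope} give $\gamma(s)\geq c(1+\kappa\min(t,\tau))$. The first inequality in (\ref{avg}) now implies
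\begin{equation}\label{first}
f(m)\,t>(1-f(m))\,\kappa\min(t,\tau).
\end{equation}
If $t>\tau$, then (\ref{rho}) gives $f(m)<1/5$, and (\ref{first}) gives $\tau/5>4\kappa\tau/5$. This is false, since $\kappa>1/4$. Hence $t\leq\tau$, and (\ref{first}) becomes
\begin{equation}\label{fm}
f(m)>\frac\kappa{1+\kappa}>\frac15 .
\end{equation}
By (\ref{rho}), it follows that $t'\leq\rho<\tau$.

The pair $(\{Z<a-m\},\{Z>a\})$ is contained in both $F_{a-m}$ and $F_{a-m+1}$. Its gap is
$$
\gamma(a-m)+c\rho<c(1+\tau)<c_{k-1}.
$$
By Lemma \ref{props}(iii), $F_{a-m+1}$ has the same side as $F_{a-m}$. It therefore forms a crossing with $F_{a+1}$, and Lemma \ref{slope} gives $\gamma(a+1-m)\geq c(1+\kappa t')$. We insert this and (\ref{mid}) in the second inequality in (\ref{avg}) and find that $f(0)t'>f(m)\kappa t'$. Together with (\ref{fm}), this yields
$$
f(0)+f(m)>(1+\kappa)f(m)>\kappa,
$$
which is (\ref{ends}).

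By (\ref{ends}) and (\ref{num}), the event that all $X_i$ lie in $\{0,m\}$ has probability greater than $49/625$. Conditionally on this event, the variables $X_i/m$ are independent and take values in $\{0,1\}$. By the case $m=1$ of (\ref{general}), their sum has an atom of conditional probability at least $2c/3$. Hence
$$
M>\frac{49}{625}\cdot\frac{2c}3>\frac c{20}.
$$
This contradicts (\ref{ass}), since $m\geq100$.
\end{proof}

\section{Measures on an interval and $B_k[g]$ sets}

\begin{proof}[Proof of Corollary \ref{cont}]
Let $\epsilon>0$. Convolve each $\mu_i$ with a continuous probability density supported in $[0,\epsilon]$, and rescale by $1/(1+\epsilon)$. We obtain continuous probability densities $f_i$ on $\mathbb R$, supported in $[0,1]$, whose convolution $F$ satisfies $\|F\|_\infty\leq(1+\epsilon)\|f\|_\infty$.

Define $h_i(x)=f_i(x/m)/m$ for $x\in\mathbb Z$. As $m\to\infty$, we have $\|h_i\|_1\to1$. Moreover, $m\,(h_1\ast\cdots\ast h_k)(s)$ is a Riemann sum for $F(s/m)$, and by uniform continuity the error tends to $0$ uniformly in $s$. Applying (\ref{general}) to the $h_i$ and letting $m\to\infty$, we get $\|F\|_\infty\geq c_k$. Now let $\epsilon\to0$.

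For equality, put $p=\lfloor k/2\rfloor/k$. Take $\mu_1=\dots=\mu_{k-1}=(1-p)\delta_0+p\delta_1$, and let $\mu_k$ be Lebesgue measure on $[0,1]$. The density equals $b_{k-1}(l;p)$ on $(l,l+1)$, and its maximum is $c_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sidon}]
We may assume that $N\geq2$ and that $\mathcal A$ is nonempty. Let each $f_i$ be the indicator function of ${\mathcal A}-1\subset\{0,\dots,N-1\}$. A multiset of $k$ elements has at most $k!$ orderings, so $\|f_1\ast\cdots\ast f_k\|_\infty\leq k!\,g$. By (\ref{general}),
$$
k!\,g\geq\frac{c_k}{N-1+1/k}\,|{\mathcal A}|^k\geq\frac{c_k}N\,|{\mathcal A}|^k .
$$
\end{proof}

\section{Remarks and open questions}

Some lower bound on $m$ is needed in the second part of Theorem \ref{main}. The formula fails for $m=1$ by \cite{GM}, and for $(k,m)=(3,2)$ by example (2). Our threshold comes from the range of $t$ in Lemma \ref{slope}, and we have no reason to think that it has the right order.

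\medskip

\noindent{\bf (Q1):} Is there an absolute constant $m_0$ such that $C_{k,m}=c_k/m$ for all $k\geq2$ and all $m\geq m_0$?

\medskip

For $k=2$, equality in Corollary \ref{cont} means that $\mu_1\ast\mu_2$ is the uniform distribution on $[0,2]$. The factorizations of the uniform distribution were classified by Lewis \cite{Le}. For larger $k$, the reductions in Section 3 do not keep track of the cases of equality.

\medskip

\noindent{\bf (Q2):} Does equality in Corollary \ref{cont} force one of the measures to be Lebesgue measure on $[0,1]$ and the others to be supported on $\{0,1\}$?

\medskip

The extremal factors in example (1) are not equal to one another, whereas the proof of Theorem \ref{sidon} uses equal factors only. No better constant can come from inequalities for arbitrary factors, so further progress on $B_k[g]$ sets along these lines has to use this symmetry.

\medskip

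\noindent{\bf (Q3):} By how much can the constant $4/9$ be increased when $k=3$ and $\mu_1=\mu_2=\mu_3$?

\end{document}
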